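\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\II}{\operatorname{II}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{A short proof of the long wave limit for Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain and Rousset showed that small long waves for Schr\"odinger maps, confined by a potential near a Lagrangian submanifold of a K\"ahler manifold, obey a vector KdV equation. We give a short proof of their uniform existence and convergence theorems. It rests on one energy estimate, which involves only space derivatives and in which no cubic term has to be computed. We also correct one coefficient of the limit equation.
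\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

In this paper we give a new proof of the two main theorems of Germain and Rousset \cite{GR}. They concern Schr\"odinger maps with a potential that vanishes on a Lagrangian submanifold $\cL$. On a first time scale such maps behave like wave maps into $\cL$, by a theorem of Shatah and Zeng \cite{SZ}. On a longer one, according to \cite{GR}, a small wave travelling in one direction follows a KdV system.

The model case is the Gross--Pitaevskii equation, where $\cL$ is the unit circle in $\mathbb C$. Its KdV limit was justified by B\'ethuel, Gravejat, Saut and Smets \cite{BGSS1,BGSS2} and by Chiron and Rousset \cite{CR}. Schneider and Thorin \cite{ST} have recently treated several of its long wave regimes together. For a general target we know of no proof other than that of \cite{GR}. Numbers and formulas quoted from that paper refer to its arXiv version, and none of its results is used below.

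\subsection{The geometric setting}
Let $\cM$ be a K\"ahler manifold of real dimension $2d$, with metric $X\cdot Y$, connection $\nabla$ and complex structure $i$. Let $\cL$ be a Lagrangian submanifold, with second fundamental form $\II$ and normal connection $\nabla^\perp$. The equation is
\[
\partial_{s}\Gamma=i\Big(\tfrac12\nabla_y\partial_y\Gamma+B(\Gamma)\partial_y\Gamma-V'(\Gamma)\Big),\qquad \Gamma:\mathbb R_+\times\mathbb R\to\cM,
\]
where $V'$ is the gradient of $V$. The hypotheses are those of \cite{GR}.
\begin{itemize}
\item[(H1)] The function $V\ge0$ is smooth and vanishes on $\cL$. Its Hessian on the normal bundle $N\cL$ is $2\lambda I$, for a constant $\lambda>0$.
\item[(H2)] The tensor $B$ is smooth and skew-symmetric. At each point of $\cL$ we have $\nabla B=0$, $iB(N\cL)\subset N\cL$, $Bi=-iB$ and $B^2=-\mu I$, for a constant $\mu<\lambda$.
\end{itemize}
Put $c=\sqrt{\lambda-\mu}$. Fix a point $0\in\cL$, and $r>0$ such that $\Phi=\exp_0^{\cL}$ is a diffeomorphism from $B(0,r)$ onto its image. For $N\in N_p\cL$ let $\Psi(p,N)=\exp_p^{\cM}N$. Then
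\[
V(\Psi(p,N))=\lambda|N|^2+\tfrac13F_1(p)(N,N)\cdot N+O(|N|^4),
\]
where $F_1(p)$ takes values in $N_p\cL$ and $F_1(p)(N_1,N_2)\cdot N_3$ is symmetric in its three arguments.

\subsection{Scaling and norms}
In the KdV regime one writes
\begin{equation}\label{ansatz}
\Gamma(s,y)=u(\eps^3s,\eps(y-cs)),\qquad u=\Psi(p,\eps^2n),\qquad p=\Phi(\eps\phi).
\end{equation}
The map $u(t,x)$ then solves
\begin{equation}\label{SM}
\partial_\tau u=i\Big(\frac\eps2\nabla_x\partial_xu+B\partial_xu-\frac1\eps V'(u)\Big),\qquad \partial_\tau:=\eps^2\partial_t-c\partial_x.
\end{equation}
We measure solutions by
\[
\cN_k=\|\partial_x\phi\|_{H^k}+\|n\|_{H^k}+\eps\|\nabla_x^\perp n\|_{H^k}.
\]
The energy of \cite{GR} also contains time derivatives:
\begin{align*}
\cE_s={}&\|\partial_x\phi\|_{\cH^s}+\|n\|_{\cH^s}+\eps\|\nabla^\perp_xn\|_{\cH^s}\\
&+\eps\|\phi\|_{\cH^{s+1}}+\eps^2\|n\|_{\cH^{s+1}}+\eps^2\|\partial_x^2\phi\|_{\cH^s}+\eps^3\|(\nabla_x^{\perp})^2n\|_{\cH^s}.
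\end{align*}
Here $\|g\|_{\cH^s}^2=\sum_{j+l\le s}\|(\eps^2\nabla_t)^j\nabla_x^lg\|_{L^2}^2$, with ordinary derivatives for $\phi$ and normal ones for $n$. At $t=0$ the time derivatives are computed from the equation. As intended in \cite{GR}, $\|\phi\|_{\cH^{s+1}}$ is a seminorm, without the undifferentiated term. All regularity indices are integers.

\subsection{Uniform well-posedness}

\begin{thm}[Uniform existence]\label{thmA}
Assume {\rm(H1)} and {\rm(H2)}. Let $M>0$ and $0<2c_0<r$, and consider data with $\eps\|\phi(0)\|_{L^\infty}\le c_0$.

{\rm(i)} There exist $T>0$ and, for each $k\ge2$, constants $C_k,\eps_k>0$ with the following property. If $\eps\le\eps_k$, $\cN_1(0)+\eps\cN_2(0)\le M$ and $\cN_k(0)<\infty$, then \eqref{SM} has a unique solution of the form \eqref{ansatz} on $[0,T]$ with $\cN_2$ bounded, and
\[
\eps\|\phi(t)\|_{L^\infty}\le2c_0,\qquad \cN_j(t)\le C_k\,\cN_j(0)\quad(1\le j\le k).
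\]

{\rm(ii)} For each $s\ge1$ there exist $T,E,\eps_0>0$ such that, if $\eps\le\eps_0$ and $\cE_s(0)\le M$, then the solution exists on $[0,T]$ and satisfies $\cE_s(t)\le E$ and $\eps\|\phi(t)\|_{L^\infty}\le2c_0$ there.
\end{thm}

Part (ii) is \cite[Theorem 1.1]{GR}. It is stated there for $s\ge1$, but the proof given there assumes $s\ge2$. The case $s=1$ needs a dispersive estimate, which we supply in Section \ref{sec:low}. That section is not needed for $s\ge2$, nor for the next theorem.

\subsection{The vector KdV limit}

\begin{thm}[KdV limit]\label{thmB}
Assume {\rm(H1)} and {\rm(H2)}. Consider data with $\cN_2(0)\le M$ for all $\eps$; this holds if $\cE_s(0)\le M$ for some $s\ge2$. Suppose that $\eps\phi(0)\to0$ in $L^\infty$, and that at $t=0$ both
\[
(c+iB)D\Phi\,\partial_x\phi\qquad\text{and}\qquad 2i\lambda n
\]
converge in $L^2$ to the same limit $A_0\in L^2(\mathbb R,T_0\cL)$. Then, with $T$ as in Theorem \ref{thmA}, both converge in $C([0,T],L^2)$ to the unique solution $A\in C([0,T],L^2)\cap L^\infty([0,T],H^2)$ of
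\begin{equation}\label{KdV}
\boxed{2c\,\partial_tA=\frac14\partial_x^3A+\frac{3}{2\lambda}(c+i_0B_0)^2\,i_0\II_0(\partial_xA,A)-\frac{i_0}{2\lambda}F_{1,0}(i_0\partial_xA,i_0A)}
\end{equation}
with $A(0)=A_0$.
\end{thm}

The subscript $0$ means evaluation at the point $0$. Tangent spaces near $0$ are identified by any smooth frame.

Theorem 1.2 of \cite{GR} assumes in addition that $s\ge3$ and that $\eps^2\phi(0)\to0$ in $L^2$. Its limit equation differs from \eqref{KdV} in one place. The coefficient of $i_0\II_0$ is
\[
\frac32-\frac{3\mu}\lambda+\frac{3c}\lambda i_0B_0\quad\text{in \eqref{KdV}},\qquad\qquad \frac32-\frac{2\mu}\lambda-\frac{2c}\lambda i_0B_0\quad\text{in \cite{GR}}.
\]
The equations agree if $B_0=0$ or $\II_0=0$, which covers all the examples of \cite{GR}. Otherwise the coefficient in \cite{GR} has to be corrected; Section \ref{sec:rem} explains why.

\subsection{The argument}
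The proof in \cite{GR} couples two energies with space and time derivatives. One comes from a hydrodynamical system and loses derivatives; the other comes from a second order equation and loses powers of $\eps$. The limit is then obtained by compactness. We proceed as follows.
\begin{itemize}
\item Write $n=i\eta$ and $q=\eps^{-1}\partial_xu-2iB\eta$. This shift removes $B$ from the linear part of the system for $(q,\eta)$.
\item Differentiate $q$ with the connection of $\cM$, and $\eta$ with that of $\cL$. The first choice makes the Schr\"odinger term exactly skew-adjoint. The second keeps $\eta$ real.
\item The cubic terms in the resulting energy identity are all given by totally symmetric tensors. Every such term is harmless, whatever its coefficient (Lemma \ref{cubic}).
\item The $L^\infty$ bound on $\eps\phi$ follows in one line from Agmon's inequality, applied to $\phi(t)-\phi(0)$.
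\item In a frame that is parallel in time, one $L^2$ estimate gives the convergence, together with existence and uniqueness for \eqref{KdV}.
\end{itemize}

Several ingredients are borrowed. The coordinates \eqref{ansatz} and the almost conservation of the counter-propagating wave come from \cite{GR}; see also \cite{CR}. Our shift completes the square in the quadratic energy of \cite{GR}. Covariant energies for Schr\"odinger maps go back to Ding and Wang \cite{DW}, and $q$ is a geometric relative of the complex velocity of Benzoni-Gavage, Danchin and Descombes \cite{BDD}. Cubic corrections of an energy are a version of the normal form method \cite{Sh,HITW}. The regularization in Section \ref{sec:local} follows \cite{KLPST}. Section \ref{sec:low} uses the method of frequency dependent time intervals \cite{KT,IKT,MT}.

\subsection{Organization of the article}
Section \ref{sec:prelim} contains the geometry and the product estimates. The system for $(q,\eta)$ is derived in Section \ref{sec:system}, and the energy estimate is proved in Section \ref{sec:energy}. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{sec:A} and \ref{sec:B}. Section \ref{sec:low} treats $s=1$, and Section \ref{sec:rem} discusses the coefficient in \eqref{KdV}.

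\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry}
For $p\in\cL$ we have $T_p\cM=T_p\cL\oplus iT_p\cL$. This defines real parts, imaginary parts and conjugates. Let $D$ be the Levi-Civita connection of $\cL$. On $T\cL$ define
\[
\sigma(X,Y)=-i\II(X,Y),\qquad f(X,Y)=-iF_1(iX,iY),\qquad KX=iBX,
\]
and extend $D$, $\sigma$ and $K$ complex linearly. Since $\nabla i=0$, along $\cL$ we have $\nabla_XZ=D_XZ+i\sigma(X,Z)$.

Call a bilinear map $S$ on $T\cL$ \emph{totally symmetric} if $S(X,Y,Z):=S(X,Y)\cdot Z$ is symmetric in its three arguments. This holds for $f$. It holds for $\sigma$ because $\II$ is symmetric and, for tangent fields, $\nabla_XY\cdot iZ=\nabla_XZ\cdot iY$.

By (H2), $K$ is a skew-symmetric endomorphism of $T\cL$, and on $\cL$
\[
iBZ=K\bar Z,\qquad K^2=-\mu,\qquad (c+K)(c-K)=\lambda.
\]
The real and imaginary parts of $\nabla_X(iBY)=iB\nabla_XY$ give
\begin{equation}\label{Ksigma}
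DK=0,\qquad \sigma(KX,Y)=\sigma(X,KY)=-K\sigma(X,Y).
\end{equation}
Hence \emph{inserting $K$ in any of the three slots of $\sigma$, any number of times, gives a totally symmetric tensor}.

Fix $r'\in(2c_0,r)$ and a small $\nu_0>0$. We work in the tube
\[
\cU=\{\Psi(p,i\nu):\ p\in\Phi(B(0,r')),\ \nu\in T_p\cL,\ |\nu|<\nu_0\}.
\]
The coordinates $(\Phi^{-1}p,\nu)$, with $\nu$ written in an orthonormal frame, identify $\cU$ with a convex subset of $\mathbb R^{2d}$. For $u=\Psi(p,i\nu)$ we identify $T_u\cM$ with $T_p\cM$ by parallel transport along the normal geodesic. This preserves the metric and $i$.

\begin{lem}\label{tube}
Along a path $u=\Psi(p,i\nu)$ in $\cU$ we have
\begin{gather*}
\dot p=\Re\dot u+O(|\nu|)\dot u,\qquad D\nu=\Im\dot u+O(|\nu|^2)\dot u,\qquad \nabla=D+i\sigma(\Re\dot u,\cdot)+O(|\nu|)\dot u,\\
iB(u)Z=K\bar Z+O(|\nu|^2)Z,\qquad -iV'(u)=2\lambda\nu+f(\nu,\nu)+O(|\nu|^3).
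\end{gather*}
Here $O(|\nu|^j)$ is a smooth tensor on $\cU$ vanishing to order $j$ on $\cL$.
\end{lem}

\begin{proof}
The vector $\dot u$ is the value $J(1)$ of a Jacobi field along the normal geodesic, with $J(0)=\dot p$ and $J'(0)=iD\nu-\sigma(\dot p,\nu)$. Since $J''=O(|\nu|^2)J$,
\[
\dot u=\dot p-\sigma(\dot p,\nu)+iD\nu+O(|\nu|^2)(\dot p,D\nu).
\]
This gives the first two formulas. The difference between $\nabla$ and the pull-back of $\nabla$ by $u\mapsto p$ is a tensor. At points of $\cL$ it vanishes in tangent directions, and also in normal directions by our identification. This gives the third formula. The fourth follows from $\nabla(iB)=0$ on $\cL$. For the last, differentiate the expansion of $V$ along the path and use the second formula.
\end{proof}

\subsection{The unknowns}
From now on $D$ and $\nabla$ without a subscript are derivatives in $x$, and $(\cdot,\cdot)$ is the real $L^2$ product. For integrals over $x$ we write $\frac d{d\tau}=\eps^2\frac d{dt}$. Set
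\[
n=i\eta,\qquad \psi=\frac{\partial_xu}\eps=a+ib,\qquad \chi=\frac{\partial_\tau u}\eps,\qquad q=\psi-2K\eta=v+ib,\qquad z=(q,\eta).
\]
The vectors $a$, $b$, $\eta$ and $v=a-2K\eta$ are real.

A \emph{coefficient} is a tensor depending smoothly on $(\eps,p,\eta)$, up to $\eps=0$. The letter $\sM$ denotes a coefficient that may change from line to line. Lemma \ref{tube} with $\nu=\eps^2\eta$ gives
\begin{equation}\label{kin}
\begin{aligned}
\partial_xp&=\eps a+\eps^3\sM\psi,&\partial_\tau p&=\eps\Re\chi+\eps^3\sM\chi,\\
\eps D\eta&=b+\eps^4\sM\psi,&\eps D_\tau\eta&=\Im\chi+\eps^4\sM\chi,\\
\nabla&=D+i\eps\sigma(a,\cdot)+\eps^3\sM\psi,\qquad&\nabla_\tau&=D_\tau+i\eps\sigma(\Re\chi,\cdot)+\eps^3\sM\chi.
\end{aligned}
\end{equation}

\subsection{Functional spaces}
Let $\|z\|_k^2=\sum_{j\le k}\|D^jz\|_{L^2}^2$. We write $\cR_j$ for any finite sum of multilinear terms
\[
\sM(D^{j_1}z,\dots,D^{j_m}z),\qquad m\ge1,\quad j_1+\dots+j_m\le j,
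\]
and also for the class of these sums. By \eqref{kin},
\begin{equation}\label{rules}
D\cR_j\subset\cR_{j+1},\qquad \eps D\sM\in\cR_0,\qquad \eps D^{j+1}\eta\in\cR_j.
\end{equation}
The last rule trades a power of $\eps$ for a derivative on $\eta$. If $S$ is a tensor on $\cL$, evaluated at $p$, then $DS\in\eps\cR_0$. For $P\in\cR_j$ and $k\ge1$, \eqref{kin} also gives
\begin{equation}\label{compare}
\nabla^kP=D^kP+i\eps\sum_{l=0}^{k-1}D^l\sigma(a,D^{k-1-l}P)+\eps^2\cR_{j+k-1}.
\end{equation}

\begin{lem}\label{prod}
Let $k\ge1$. With constants depending only on $k$, on $\|z\|_{L^\infty}$ and on the expression considered,
\begin{itemize}
\item[(i)] $\|\cR_j\|_{L^2}\le C\|z\|_j$ for $0\le j\le k$;
\item[(ii)] $|\int\cR_j\cR_l\,dx|\le C\|z\|_k^2$ if $j+l\le2k$;
\item[(iii)] $|\int\cR_j\cR_l\cR_m\,dx|\le C(1+\|Dz\|_{L^\infty})\|z\|_k^2$ if $j,l,m\ge1$ and $j+l+m\le2k+1$.
\end{itemize}
\end{lem}

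\begin{proof}
In a frame parallel in $x$ we have $D=\partial_x$. So the Gagliardo--Nirenberg inequality
\[
\|D^jz\|_{L^{2/\gamma}}\le C\|z\|_{L^\infty}^{1-\gamma}\|z\|_k^\gamma,\qquad j/k\le\gamma\le1,
\]
is available. For (i), use H\"older's inequality with exponents $\gamma$ that add up to $1$. For (ii), integrate by parts until no factor carries more than $k$ derivatives, and use exponents that add up to $2$.

In (iii), it remains to treat terms with exactly $2k+1$ derivatives and at least three differentiated factors. Integration by parts again reduces to factors with $j_\alpha\le k$ derivatives, at least three of them differentiated. The case $k=1$ is then clear. For $k\ge2$, interpolate between the inequality above and the same inequality for $Dz$. This gives
\[
\|D^jz\|_{L^{2/\gamma}}\le C\|Dz\|_{L^\infty}^{j-k\gamma}\|z\|_k^\gamma,\qquad \frac{j-1}{k-1}\le\gamma\le\frac jk.
\]
Over the differentiated factors, $\sum\frac{j_\alpha-1}{k-1}\le2<\sum\frac{j_\alpha}k$. We can therefore choose $\sum\gamma_\alpha=2$, and then $\sum(j_\alpha-k\gamma_\alpha)=1$.
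\end{proof}

The vector $y=(\partial_x\phi,\eps D\eta)$ is $\psi$ read in the coordinates of $\cU$. Thus $y=\mathsf L(u)\psi$ with $\mathsf L$ invertible. Lemma \ref{prod}(i), applied to $z$ and to $(y,\eta)$, shows that $\cN_k$ and $\|z\|_k$ are equivalent, with constants depending on the $L^\infty$ norms.

Finally, if $\sN$ is skew-symmetric, an integration by parts gives
\begin{equation}\label{skew}
\begin{split}
\frac d{d\tau}(\sN\nabla Y,Y)={}&2(\sN\nabla Y,\nabla_\tau Y)+((\nabla_\tau\sN)\nabla Y,Y)\\
&-((\nabla\sN)\nabla_\tau Y,Y)+(\sN[\nabla_\tau,\nabla]Y,Y).
\end{split}
\end{equation}

\section{The hydrodynamical system}\label{sec:system}

Put $\theta=Ka+2\lambda\eta=Kv+2c^2\eta$.

\begin{prop}\label{system}
A solution of \eqref{SM} with values in $\cU$ satisfies
\begin{align}
\chi&=\frac{i\eps}2\nabla q+\theta+\eps^2\big[f(\eta,\eta)-\sigma(a,K\eta)\big]+\eps^4\sM z,\label{chi}\\
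D_\tau\eta&=\frac12Dv-\frac{\eps^2}2\sigma(a,D\eta)+\eps^3\cR_1,\label{eta}\\
\nabla_\tau q&=\frac{i\eps}2\nabla^2q+2c^2D\eta+i\eps\sigma(v,\theta)+\eps^2Q+i\eps^2\sigma(K\eta,Db)+\eps^3\cR_0+\eps^4\Lambda\nabla q.\label{q}
\end{align}
Here $Q=2f(\eta,D\eta)-\sigma(K\eta,Da)-2\sigma(a,KD\eta)$, and $\Lambda$ is a coefficient whose skew-symmetric part anticommutes with $i$. Moreover,
\begin{equation}\label{v}
D_\tau v=2c^2D\eta+\eps^2\Big[-\frac12D^3\eta+2f(\eta,D\eta)-\frac32\sigma(a,Da)+\sigma(\theta,D\eta)\Big]+\eps^3\cR_2.
\end{equation}
\end{prop}

\begin{proof}
\underline{Step 1: the expansions.} Equation \eqref{SM} reads
\[
\chi=\frac{i\eps}2\nabla q+\Theta,\qquad \Theta=i\eps\nabla(K\eta)+iB\psi-i\eps^{-2}V'.
\]
By \eqref{kin} and Lemma \ref{tube}, up to errors $\eps^4\sM z$, the three terms of $\Theta$ are
\[
iKb-\eps^2\sigma(a,K\eta),\qquad Ka-iKb,\qquad 2\lambda\eta+\eps^2f(\eta,\eta).
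\]
This proves \eqref{chi}. In particular $\Re\chi=\theta-\frac\eps2Db+\eps^2\cR_0$.

Write $\approx$ for equality up to $\eps^3\cR_0+\eps^4\sM\nabla q$. By \eqref{kin},
\[
D_\tau\eta\approx\tfrac12\Re\nabla q\approx\tfrac12Dv-\tfrac{\eps^2}2\sigma(a,D\eta),
\]
which gives \eqref{eta}. Since $\nabla_\tau\psi=\nabla\chi$, we have
\[
\nabla_\tau q-\frac{i\eps}2\nabla^2q=\nabla\Theta-2\nabla_\tau(K\eta).
\]
Using \eqref{kin}, \eqref{rules} and \eqref{Ksigma}, we find
\begin{align*}
\nabla\Theta&\approx KDv+2c^2D\eta+i\eps\sigma(a,\theta)+\eps^2\big[2f(\eta,D\eta)-\sigma(Da,K\eta)-\sigma(a,KD\eta)\big],\\
2\nabla_\tau(K\eta)&\approx KDv+\eps^2\sigma(a,KD\eta)+2i\eps\sigma(\theta,K\eta)-i\eps^2\sigma(Db,K\eta).
\end{align*}
Subtracting gives \eqref{q} for some coefficient $\Lambda$.

\step{Step 2: the structure of $\Lambda$.} The vector $\eps^2K\eta=K\nu$ is the value at $u$ of a smooth vector field $W$ on $\cU$. Let $W'$ be its covariant differential. The exact equation is
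\[
\Big(\nabla_\tau-\frac{i\eps}2\nabla^2\Big)q=\nabla(iB\psi)-\frac i{\eps^2}\nabla V'(u)-\frac2{\eps^2}\Big(\nabla_\tau-\frac{i\eps}2\nabla^2\Big)W(u).
\]
By \eqref{SM}, the right side is $(iB-[W',i])\nabla\psi$ plus a function of $(\eps,u,\psi)$. Now $\nabla\psi$ can be prescribed freely at a point, so we may compare its coefficients here and in \eqref{q}. This gives
\[
\eps^4\Lambda Z=iBZ-[W',i]Z+\eps^2\sigma(K\eta,\bar Z).
\]
The last two maps anticommute with $i$, hence so do their skew-symmetric parts. The skew-symmetric part of $iB$ is $\frac12[i,B]$, which anticommutes with $i$ as well.

\step{Step 3: the real part.} Up to errors $\eps^3\cR_2$,
\begin{align*}
\Re\nabla_\tau q&=D_\tau v-\eps^2\sigma(\theta,D\eta),\\
\Re\Big(\frac{i\eps}2\nabla^2q\Big)&=-\frac{\eps^2}2\big[D^3\eta+\sigma(Da,v)+2\sigma(a,Dv)\big].
\end{align*}
Since $a=v+2K\eta$, the real part of \eqref{q} is \eqref{v}.
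\end{proof}

We record three consequences. First, $\chi\in\cR_0+\eps\cR_1$. Second, $D_\tau\sM\in\cR_1$ for any coefficient. Third, the commutators $[\nabla_\tau,\nabla]$ and $[D_\tau,D]$ are curvature terms, so they act as multiplication by $\eps^2\cR_1$.

\section{The energy estimate}\label{sec:energy}

In this section $u$ has values in $\cU$, and $z$ is continuous in time with values in every $H^k$. The energy is
\[
E_k=\frac12\|\nabla^kq\|_{L^2}^2+2c^2\|D^k\eta\|_{L^2}^2.
\]

\begin{prop}\label{energy}
Let $k\ge1$ and suppose that $\|z\|_{L^\infty}\le R$ on $[0,t]$. If $\eps$ is small in terms of $k$ and $R$, then
\[
\|z(t)\|_k\le C_*\exp\Big(C\int_0^t\big(1+\|Dz\|_{L^\infty}\big)\,dt'\Big)\|z(0)\|_k,
\]
where $C=C(k,R)$ and $C_*$ depends only on $k$ and $c$.
\end{prop}

Call a function of time \emph{negligible} if it equals $\eps^2\frac d{d\tau}G+\eps^2J$, with
\[
|G|\le C\|z\|_k^2,\qquad |J|\le C(1+\|Dz\|_{L^\infty})\|z\|_k^2.
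\]
We write $\simeq$ for equality up to a negligible function. Thus $\eps^2$ times an integral as in Lemma \ref{prod}(ii) or (iii) is negligible. The following lemma handles all the cubic terms at once.

\begin{lem}\label{cubic}
Let $S$ be a totally symmetric tensor on $\cL$, let $U_1,U_2,U_3\in\{v,\eta\}$, and let $j_1+j_2+j_3=2k+1$. Then
\[
\eps^2\int S(D^{j_1}U_1,D^{j_2}U_2,D^{j_3}U_3)\,dx\simeq0.
\]
\end{lem}

\begin{proof}
Terms with three differentiated factors are negligible by Lemma \ref{prod}(iii). Terms in which a derivative falls on $S$ are negligible by Lemma \ref{prod}(ii). Integration by parts therefore reduces us to
\[
I=\eps^2\int S(U_1,D^kU_2,D^{k+1}U_3)\,dx.
\]
One more integration by parts shows that $I$ is antisymmetric in $(U_2,U_3)$, up to negligible terms. So we may take $(U_2,U_3)=(\eta,v)$.

By \eqref{eta}, $D^{k+1}v=2D_\tau D^k\eta+\eps^2\cR_{k+1}$. The error is negligible because $\eps D^k\eta\in\cR_{k-1}$. By the symmetry of $S$,
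\[
I\simeq\eps^2\frac d{d\tau}\int S(U_1,D^k\eta,D^k\eta)\,dx-\eps^2\int S(D_\tau U_1,D^k\eta,D^k\eta)\,dx.
\]
The first term is negligible by definition. In the second, $D_\tau U_1\in\cR_1+\eps D\cR_1$ by \eqref{eta} and \eqref{q}. Lemma \ref{prod}(iii) applies to the first part. It applies to the second after an integration by parts, because $\eps D^{k+1}\eta\in\cR_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We show that $\frac d{d\tau}(E_0+E_k)\simeq0$. Commuting $k$ space derivatives with a time derivative produces errors $\eps^2\cR_k$. Hence
\begin{equation}\label{dE}
\frac d{d\tau}E_k\simeq(\nabla^k\nabla_\tau q,\nabla^kq)+4c^2(D^kD_\tau\eta,D^k\eta).
\end{equation}
We insert \eqref{eta} and \eqref{q}. The term $\frac{i\eps}2\nabla^2q$ contributes exactly zero, and $\eps^3\cR_0$ contributes a negligible term. By \eqref{Ksigma}, each cubic term below is covered by Lemma \ref{cubic} once $a$ and $\theta$ are written in terms of $v$ and $\eta$.

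\step{Step 1: the equation for $\eta$.} The quadratic term of \eqref{eta} is covered by Lemma \ref{cubic}. The remainder gives $\eps^3(\cR_{k+1},D^k\eta)=\eps^2\int\cR_{k+1}\cR_{k-1}\simeq0$. So the last term of \eqref{dE} is $\simeq2c^2(D^{k+1}v,D^k\eta)$.

\step{Step 2: the terms $2c^2D\eta$ and $i\eps\sigma(v,\theta)$.} By \eqref{compare},
\begin{align*}
(\nabla^kD\eta,\nabla^kq)&\simeq(D^{k+1}\eta,D^kv)+\eps\sum_{l<k}\big(D^l\sigma(a,D^{k-l}\eta),D^kb\big)\\
&\qquad-\eps\sum_{l<k}\big(D^{k+1}\eta,D^l\sigma(a,D^{k-1-l}b)\big),\\
(\nabla^k(i\eps\sigma(v,\theta)),\nabla^kq)&\simeq\eps\big(D^k\sigma(v,\theta),D^kb\big).
\end{align*}
Each term of order $\eps$ has $2k$ derivatives and contains one factor $b$. Substituting $b=\eps D\eta+\eps^4\cR_0$ turns it into terms covered by Lemma \ref{cubic}, up to negligible ones. What is left is $2c^2(D^{k+1}\eta,D^kv)$, which cancels the result of Step 1.

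\step{Step 3: the terms of order $\eps^2$.} Here $\nabla$ can be replaced by $D$, with an error $\eps^3\int\cR_j\cR_l$ where $j+l=2k$. We obtain
\[
\eps^2(D^kQ,D^kv)+\eps^2(D^k\sigma(K\eta,Db),D^kb).
\]
The first term is covered by Lemma \ref{cubic}. In the second, $\sigma(K\eta,\cdot)$ is symmetric, so one integration by parts removes the term containing $D^{k+1}b$. Lemma \ref{prod} then applies.

\step{Step 4: the term $\eps^4\Lambda\nabla q$.} Let $Y=\nabla^{k-1}q$. Since $\eps\nabla\Lambda\in\cR_0$, this term contributes $\eps^4(\Lambda\nabla^2Y,\nabla Y)$ up to negligible terms. The symmetric part of $\Lambda$ is removed by an integration by parts.

Let $\Lambda_a$ be the skew-symmetric part. It anticommutes with $i$, so $\sN=\Lambda_ai$ is skew-symmetric. By \eqref{q}, $\eps\nabla^2Y=-2i\nabla_\tau Y+\cR_k$. Therefore
\[
\eps^4(\Lambda_a\nabla^2Y,\nabla Y)\simeq2\eps^3(\sN\nabla Y,\nabla_\tau Y)\simeq\eps^3\frac d{d\tau}(\sN\nabla Y,Y)\simeq0.
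\]
The middle step is \eqref{skew}, together with $\nabla_\tau\sN\in\cR_1$, $\eps\nabla\sN\in\cR_0$ and $\nabla_\tau Y\in\cR_{k+1}$.

\step{Step 5: conclusion.} For $E_0$ the linear terms cancel in the same way, and $\eps b\in\eps^2\cR_1$. Thus $\frac d{d\tau}E_0=\eps^2\int\cR_1\cR_0\simeq0$. Dividing by $\eps^2$, we have shown that
\[
\frac d{dt}\big(E_0+E_k-\eps^2G\big)\le C(1+\|Dz\|_{L^\infty})\|z\|_k^2,\qquad |G|\le C\|z\|_k^2.
\]
Also $\|\nabla^kq-D^kq\|_{L^2}\le C\eps\|z\|_k$. For small $\eps$, the quantity $E_0+E_k-\eps^2G$ is thus equivalent to $\|z\|_k^2$, with constants depending only on $k$ and $c$. Gronwall's lemma ends the proof.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

\subsection{The Cauchy problem at fixed $\eps$}\label{sec:local}
The next lemma is of a standard kind. We prove it because of the term $B$, and because $u$ need not have limits at infinity. Its constants depend on $\eps$.

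\begin{lem}\label{local}
Let $u(0)$ take values in a compact subset of $\cU$, with $z(0)\in H^k$ for all $k$. Then \eqref{SM} has a local solution with $z$ continuous in every $H^k$. It continues as long as $u$ stays in a compact subset of $\cU$ and $\|z\|_2$ stays bounded. Two solutions with the same data, with values in a compact subset of $\cU$ and with $\|z\|_2$ bounded, coincide.
\end{lem}

\begin{proof}
\underline{Step 1: existence.} Add $-\delta\nabla^3\partial_xu$ to the right side of \eqref{SM}, with $0<\delta\le1$. In coordinates, $u-u(0)$ then solves a semilinear parabolic system with principal part $\eps^2\partial_t+\delta\partial_x^4$. The contraction principle gives a smooth local solution.

Let $k\ge2$, $Y=\nabla^{k-1}\psi$ and $\mathcal A=\frac\eps2\nabla^2+B\nabla$. Differentiating the equation gives
\[
\nabla_\tau Y=i\mathcal AY-\delta\nabla^4Y+\cR_{k-1}+\delta\cR_{k+1}.
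\]
Pair this with $-\mathcal AY$, and use \eqref{skew} with $\sN=B$ and Lemma \ref{prod}(i),(ii). We get
\[
\frac d{d\tau}\Big[\frac\eps4\|\nabla Y\|_{L^2}^2-\frac12(B\nabla Y,Y)\Big]+\frac{\delta\eps}2\|\nabla^3Y\|_{L^2}^2\le C\|z\|_k^2+C\delta\|z\|_{k+1}\|z\|_{k+2}.
\]
By interpolation, the last term is absorbed by the dissipation and by $C\|z\|_k^2$. Also $\frac d{d\tau}\|z\|_0^2\le C\|z\|_2^2$. Adding a large multiple of $\|z\|_0^2$ to the bracket makes it equivalent to $\|z\|_k^2$.

Hence $\|z(t)\|_k\le Ce^{Ct}\|z(0)\|_k$, uniformly in $\delta$, as long as $u$ stays in a fixed compact subset of $\cU$ and $\|z\|_{L^\infty}$ stays below a fixed bound. The estimate controls $\partial_tu$ and $\partial_tz$ in $L^\infty$, so both conditions persist for a time independent of $\delta$. Ascoli's theorem gives a solution as $\delta\to0$. The same estimate with $\delta=0$ gives the continuation criterion.

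\step{Step 2: uniqueness.} Let $g$ be the matrix of the metric in the coordinates of $\cU$, and let $h(u,\xi)=\frac\eps4\xi^{T}g(u)\xi+V(u)/\eps$. The equation reads
\[
\Omega(u)\partial_\tau u=\partial_x\big[h_\xi(u,\partial_xu)\big]-h_u(u,\partial_xu)+\beta(u)\partial_xu,
\]
where $\Omega=-gi$ and $\beta=gB$ are skew-symmetric. The difference $\rho$ of two solutions $u_1,u_2$ therefore solves
\[
\Omega(u_1)\partial_\tau\rho=\partial_x(\mathsf G\partial_x\rho)+\sN\partial_x\rho+\mathsf C\rho.
\]
With bars denoting averages along the segment between the solutions, $\mathsf G=\bar h_{\xi\xi}$ is positive definite and $\sN=\bar h_{\xi u}-\bar h_{u\xi}+\beta(u_1)$ is skew-symmetric.

We have $\partial_xu_j\in H^2$ and $\partial_\tau u_j\in H^1$. So $\partial_\tau\mathsf G\in L^\infty$, $\partial_\tau\sN\in L^2$, and multiplication by $\partial_x\sN$ or $\mathsf C$ is bounded on $H^1$. Also $\|\partial_\tau\rho\|_{H^{-1}}\le C\|\rho\|_{H^1}$. Pairing with $\partial_\tau\rho$ and using the flat version of \eqref{skew}, we obtain
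\[
\frac d{d\tau}\Big[(\mathsf G\partial_x\rho,\partial_x\rho)-(\sN\partial_x\rho,\rho)+C'\|\rho\|_{L^2}^2\Big]\le C\|\rho\|_{H^1}^2.
\]
For large $C'$ the bracket is equivalent to $\|\rho\|_{H^1}^2$, so $\rho=0$.
\end{proof}

\subsection{The bootstrap argument}
We prove part (i), first for smooth data. Suppose that $\cN_2(0)\le M$. This is the only case needed for $s\ge2$ and for Theorem \ref{thmB}. Choose $R=R(M)$ larger than $4C_*\|z(0)\|_2$, and consider the largest interval on which
\[
\|z\|_2\le R,\qquad \eps\|\phi\|_{L^\infty}\le2c_0.
\]
For small $\eps$, the solution stays in a compact subset of $\cU$ on this interval. Sobolev's inequality and Proposition \ref{energy} give $\|z(t)\|_2\le\frac R4e^{C(R)t}$.

By \eqref{kin} and \eqref{chi}, $\eps^2\partial_t\phi\in\cR_1$ and $\partial_x\phi\in\cR_0$. Agmon's inequality $\|g\|_{L^\infty}^2\le\|g\|_{L^2}\|\partial_xg\|_{L^2}$ yields
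\begin{equation}\label{agmon}
\|\eps\phi(t)-\eps\phi(0)\|_{L^\infty}^2\le\Big(\int_0^t\|\eps^2\partial_t\phi\|_{L^2}\,dt'\Big)\|\partial_x\phi(t)-\partial_x\phi(0)\|_{L^2}\le C(R)\,t.
\end{equation}
Both bootstrap inequalities are thus strict up to a time $T=T(M,c_0)$. By Lemma \ref{local} the solution exists on $[0,T]$. Proposition \ref{energy} then gives $\|z(t)\|_j\le C\|z(0)\|_j$ for $1\le j\le k$ and $\eps\le\eps_k$.

Under the weaker assumption $\cN_1(0)+\eps\cN_2(0)\le M$, use the bootstrap hypothesis $\|z\|_1+\eps\|z\|_2\le R$. Proposition \ref{strich} below replaces Sobolev's inequality and gives $\int_0^t\|Dz\|_{L^\infty}\le C(R)t^{3/4}$ for $t\le1$. The rest is unchanged, with Proposition \ref{energy} applied for $k=1$ and $k=2$.

For general data, mollify in the coordinates of $\cU$. This preserves the bound on $\|\eps\phi(0)\|_{L^\infty}$, and the norms $\cN_j(0)$, $j\le k$, converge. A subsequence of the solutions converges locally in $C^1_x$ to a solution, which inherits the bounds. Uniqueness follows from Lemma \ref{local}.

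\subsection{Time derivatives}
Part (ii) follows from part (i) with $k=2s+1$ and from the next lemma.

\begin{lem}
For $s\ge1$, and with constants depending on $\|z\|_{L^\infty}$, the energy $\cE_s$ is equivalent to
\[
\mathcal X_s=\sum_{l=0}^s\eps^l\|z\|_{s+l}+\eps^{s+2}\|z\|_{2s+1}.
\]
\end{lem}

\begin{proof}
Let $\mathcal D=\eps^2D_t=D_\tau+cD$. By Proposition \ref{system},
\[
\mathcal D\psi=\frac{i\eps}2D^2\psi+\cR_1,\qquad \mathcal D\eta\in\cR_1,\qquad \mathcal D\cR_m\subset\cR_{m+1}+\eps\cR_{m+2}.
\]
Hence $\|\cR_0+\eps^2\cR_1\|_{\cH^s}\le C\mathcal X_s$. Each term of $\cE_s$ is bounded by norms of this form; for instance $\eps^3\partial_t\phi\in\eps\cR_0+\eps^2\cR_1$. So $\cE_s\le C\mathcal X_s$.

Conversely, $\|z\|_s\le C\cN_s\le C\cE_s$. Recall that $y=(\partial_x\phi,\eps D\eta)=\mathsf L(u)\psi$, and note that $\cE_s$ controls $\|y\|_{\cH^s}+\eps^2\|Dy\|_{\cH^s}$. By induction on $j\ge1$,
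\[
\mathcal D^jD^my=\mathsf L\Big(\frac{i\eps}2\Big)^jD^{m+2j}\psi+\sum_{l<j}\eps^l\cR_{m+j+l}.
\]
Taking $m=s-j$ for $j=1,\dots,s$ in turn bounds $\eps^j\|D^{s+j}\psi\|_{L^2}$. Taking $(j,m)=(s,1)$ and multiplying by $\eps^2$ bounds $\eps^{s+2}\|D^{2s+1}\psi\|_{L^2}$. At each stage the derivative of $\eta$ of the same order is controlled by \eqref{rules}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

By Theorem \ref{thmA}, $\|z\|_2$ is bounded on $[0,T]$ uniformly in $\eps$. All the estimates below are uniform in $t\in[0,T]$. Put $w_\pm=v\pm2c\eta$, so that
\begin{equation}\label{wplus}
(c+K)w_+=(c+K)a+2\lambda\eta=\theta+ca.
\end{equation}
We have $2i\lambda n=-2\lambda\eta$ and $D\Phi\,\partial_x\phi=a+\eps^2\cR_0$. The hypothesis on the data therefore says that $w_+(0)\to0$ and $\frac\lambda{2c}w_-(0)\to A_0$ in $L^2$. By \eqref{eta} and \eqref{v},
\begin{equation}\label{wpm}
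D_\tau w_\pm=\pm cDw_\pm+\eps^2\Big[-\frac12D^3\eta+2f(\eta,D\eta)-\frac32\sigma(a,Da)+\sigma(\theta\mp ca,D\eta)\Big]+\eps^3\cR_2.
\end{equation}
In particular $D_\tau w_\pm=\pm cDw_\pm+O_{L^2}(\eps)$, because $\eps D^3\eta\in\cR_2$.

\step{Step 1: $w_+$ tends to zero.} By \eqref{wpm}, up to $O(\eps)$, the derivative $\frac d{dt}\|w_+\|_{L^2}^2$ is the sum of $-(D^3\eta,w_+)$ and of integrals $\int S(U_1,U_2,DU_3)$. In these integrals $S$ is totally symmetric and $U_j\in\{w_+,w_-\}$. By \eqref{eta},
\[
(D^3\eta,w_+)=(D\eta,D^2v)=\frac d{d\tau}\|D\eta\|_{L^2}^2+O(\eps^2).
\]
If $U_1=U_2=U_3$, the cubic integral is $O(\eps)$, since $DS=O(\eps)$. Otherwise it is, up to $O(\eps)$, a multiple of
\[
\int S(w_\pm,w_\pm,Dw_\mp)\,dx=\mp\frac1{2c}\frac d{d\tau}\int S(w_\pm,w_\pm,w_\mp)\,dx+O(\eps).
\]
Since $\frac d{d\tau}=\eps^2\frac d{dt}$, integration in time gives $\|w_+(t)\|_{L^2}^2\le\|w_+(0)\|_{L^2}^2+C\eps$. Hence
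\[
\kappa:=\eps+\sup_{[0,T]}\|w_+\|_{L^2}\longrightarrow0.
\]

\step{Step 2: $p$ tends to $0$.} By \eqref{kin}, \eqref{chi} and \eqref{wplus}, $\eps\partial_tp=(c+K)w_++\eps\cR_1$. Thus
\begin{equation}\label{pbounds}
\|\partial_tp\|_{L^2}\le C\kappa/\eps,\qquad \|\partial_xp\|_{L^2}+\|\partial_xp\|_{L^\infty}\le C\eps.
\end{equation}
The first inequality in \eqref{agmon} now gives $\|\eps\phi(t)-\eps\phi(0)\|_{L^\infty}^2\le C\kappa$. So $p\to0$ uniformly.

\step{Step 3: a frame parallel in time.} Fix a smooth orthonormal frame of $T\cL$ near $0$, with connection form $\omega$. Take its value at $p(0,x)$ and transport it in parallel along $t\mapsto p(t,x)$. Let $\Pi(t,x)$ be the orthogonal matrix of the new frame in the fixed one. In the new frame $D_t=\partial_t$ and $D=\partial_x+\mathsf a$, where
\begin{gather*}
\partial_t\Pi=-\omega(\partial_tp)\Pi,\qquad \Pi(0)=I,\qquad \partial_x\Pi=\Pi\mathsf a-\omega(\partial_xp)\Pi,\\
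\partial_t\mathsf a=\Pi^{-1}\mathsf R(\partial_tp,\partial_xp)\Pi,\qquad \mathsf a(0)=\omega(\partial_xp(0)),
\end{gather*}
and $\mathsf R$ is the curvature of $\cL$. By \eqref{pbounds},
\[
\|\Pi-I\|_{L^2}\le C\kappa/\eps,\qquad \|\mathsf a-\mathsf a(0)\|_{L^1}+\|\mathsf a\|_{L^2}\le C\kappa.
\]
Hence $\partial_x\Pi=O_{L^2}(\eps)+O_{L^1}(\kappa)$, and
\[
\|\Pi-I\|_{L^\infty}^2\le2\int|\Pi-I|\,|\partial_x\Pi|\,dx\le C\kappa.
\]
Next, $\mathsf R(\partial_tp,\partial_xp)\in\cR_1$. This term is bounded in $L^\infty$, and its covariant derivative is bounded in $L^2$. So $\mathsf a$ is bounded first in $L^\infty$ and then in $H^1$. By interpolation, $\mathsf a\to0$ in $L^\infty$.

\step{Step 4: passage to the limit.} Write all vectors in the new frame, and let $A^\eps=\frac\lambda{2c}w_-$. By Step 3, $z$ is bounded in the ordinary space $H^2$. By Steps 2 and 3, the components of $\sigma$, $f$ and $K$ converge uniformly to their values at $0$. Since $w_+\to0$ in $H^1$,
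\[
\eta=-\frac{A^\eps}{2\lambda}+o(1),\qquad (c+K)a=A^\eps+o(1)\qquad\text{in }H^1.
\]
Moreover,
\[
D^3\eta-\partial_x^3\eta=\mathsf aD^2\eta+\partial_x(\mathsf aD\eta)+\partial_x^2(\mathsf a\eta)\longrightarrow0\qquad\text{in }H^{-2}.
\]
Now $D_\tau+cD=\eps^2\partial_t$, so the equation for $w_-$ in \eqref{wpm} has no singular term. Its last quadratic term tends to zero by \eqref{wplus}. We obtain
\begin{equation}\label{approx}
2c\,\partial_tA^\eps=\frac14\partial_x^3A^\eps+\mathcal Q(A^\eps,\partial_xA^\eps)+o(1)\qquad\text{in }L^\infty([0,T],H^{-2}),
\end{equation}
where
\[
\mathcal Q(X,Y)=\frac1{2\lambda}f_0(X,Y)-\frac3{2\lambda}\sigma_0\big((c-K_0)X,(c-K_0)Y\big).
\]
By \eqref{Ksigma}, $\mathcal Q$ is totally symmetric and is the nonlinearity of \eqref{KdV}.

Let $\rho=A^\eps-A^{\eps'}$. It is bounded in $H^2$, so it can be paired with the errors in \eqref{approx}. Using the symmetry of $\mathcal Q$,
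\begin{align*}
c\frac d{dt}\|\rho\|_{L^2}^2&=\int\Big[\mathcal Q(\rho,\partial_xA^\eps,\rho)-\frac12\mathcal Q(\partial_xA^{\eps'},\rho,\rho)\Big]dx+o(1)\\
&\le C\|\rho\|_{L^2}^2+o(1)
\end{align*}
as $\eps,\eps'\to0$. By Gronwall's lemma, $A^\eps$ is Cauchy in $C([0,T],L^2)$. Its limit $A$ lies in $L^\infty([0,T],H^2)$ and solves \eqref{KdV} with data $A_0$. The same inequality without the error term proves uniqueness.

Finally, $-2\lambda\eta$ and $(c+K)a$ both tend to $A$ in $C([0,T],L^2)$. Since $\Pi\to I$ uniformly, this also holds in the fixed frame. \qed

\section{The case $s=1$}\label{sec:low}

\begin{prop}\label{strich}
Let $u$ be a smooth solution with values in $\cU$ on $[0,T]$, where $T\le1$. If $\|z\|_1+\eps\|z\|_2\le R$ on $[0,T]$, then $\|Dz\|_{L^4([0,T],L^\infty)}\le C(R)$.
\end{prop}

\begin{proof}
\underline{Step 1: diagonalization.} Choose an orthonormal frame along $p$ that is parallel in $x$, and parallel in $t$ on the line $x=0$. Then $D=\partial_x$ and $D_t=\partial_t+\mathsf b$, where $\mathsf b(t,0)=0$. The derivative $\partial_x\mathsf b=\mathsf R(\partial_xp,\partial_tp)$ is bounded in $L^1\cap L^2$. Hence $\mathsf bz$ is bounded in $H^1$.

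Let $m=(4c^2-\eps^2\partial_x^2)^{1/2}$ and $\zeta_\pm=v\pm m\eta$. The functions $v$, $\eta$ and $\eps\partial_x\eta$ are obtained from $\zeta_\pm$ by uniformly bounded Fourier multipliers. By \eqref{eta} and \eqref{v},
\[
\partial_t\zeta_\pm=\eps^{-2}\Big(c\pm\frac m2\Big)\partial_x\zeta_\pm+F_\pm,\qquad F_\pm=G_2\pm mG_1.
\]
Here $G_j$ is a sum of terms $S(U,\partial_xU')$, $\eps\cR_j$ and $\mathsf bU$, with $U,U'\in\{v,\eta\}$ and with $S$, $\partial_xS$ bounded. Consequently
\[
\|\zeta_\pm\|_{H^1}+\eps\|\zeta_\pm\|_{H^2}+\|F_\pm\|_{L^2}\le C.
\]
The dispersion relations are $\omega_\pm=c\xi/\eps^2\pm h(\xi)$, where $h=\xi\sqrt{4c^2+\eps^2\xi^2}/(2\eps^2)$. The function $h'$ is even, $h'\ge c/\eps^2$, and
\[
h''(\xi)=\frac{\xi(6c^2+\eps^2\xi^2)}{(4c^2+\eps^2\xi^2)^{3/2}}\sim\min(\xi,1/\eps)\qquad(\xi>0).
\]
For dyadic $N\ge1$, let $P_N$ be a Littlewood--Paley projection to $N/2\le|\xi|\le2N$.

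\step{Step 2: a gain on the source.} We claim that
\begin{equation}\label{source}
\|P_NF_\pm\|_{L^1_tL^2_x}\le C(N^{-1/2}+\eps N)\qquad\text{for }N\le1/\eps.
\end{equation}
The multiplier $m$ is bounded at these frequencies. The terms $\mathsf bU$ are bounded in $H^1$. The terms $\eps\cR_2$ are $O(\eps)$ in $H^{-1}$, because $\cR_2\subset D\cR_1+\cR_1+\cR_1\cR_1$. It remains to treat $S(U,\partial_xU')$.

Let $U^\flat$ be a smooth truncation of $U$ to $|\xi|\le N/16$. Then $\|U-U^\flat\|_{L^\infty}\le CN^{-1/2}$, so we may replace $U$ by $U^\flat$. Let $\tilde P_N$ have a symbol supported in $N/8\le|\xi|\le8N$ and equal to $1$ on $N/4\le|\xi|\le4N$. The product $U^\flat\otimes(1-\tilde P_N)\partial_xU'$ is annihilated by $P_N$. Its contribution is therefore $O(1/N)$, since $\|[P_N,S]\|_{L^2\to L^2}\le C/N$.

Consider finally $U^\flat\otimes\tilde P_N\partial_xU'$. For $|\xi|\ge N/8$ and $|\xi'|\le N/16$, the group velocities at $\xi$ and $\xi'$ differ by at least $N^2/C$, for any choice of signs. Take two free waves with these frequency supports and with data $g,g'$. Plancherel's theorem and the change of variables
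\[
(\xi,\xi')\mapsto\big(\xi+\xi',\,\omega_\pm(\xi)+\omega_{\pm'}(\xi')\big),
\]
which is at most two-to-one, bound their product in $L^2_{t,x}$ by $CN^{-1}\|g\|_{L^2}\|g'\|_{L^2}$.

On a time interval of length at most $1/N$, both $U^\flat$ and $\tilde P_N\partial_xU'$ have data bounded in $L^2$ and sources bounded in $L^1_tL^2_x$. By Duhamel's formula and Minkowski's inequality, their product is $O(1/N)$ in $L^2_{t,x}$ on that interval. Summing the squares over $N$ intervals gives $O(N^{-1/2})$. This proves \eqref{source}.

\step{Step 3: summation.} Van der Corput's lemma and the $TT^*$ argument (see \cite{KPV}) show that a free wave with data $P_Ng$ has $L^4_tL^\infty_x$ norm at most $C\min(N,1/\eps)^{-1/4}\|P_Ng\|_{L^2}$. By Steps 1 and 2,
\begin{align*}
\|P_N\zeta_\pm\|_{L^\infty_tL^2_x}&\le\alpha_N:=C\min(N^{-1},\eps^{-1}N^{-2}),\\
\|P_NF_\pm\|_{L^1_tL^2_x}&\le\beta_N:=C\min(1,N^{-1/2}+\eps N),
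\end{align*}
and $\alpha_N\le C\beta_N$. Cut $[0,T]$ into at most $C\beta_N/\alpha_N$ intervals, on each of which $P_NF_\pm$ has $L^1_tL^2_x$ norm at most $\alpha_N$. Apply the estimate for free waves and Duhamel's formula on each interval, and sum the fourth powers. For $U\in\{v,\eta,\eps\partial_x\eta\}$ this gives
\begin{align*}
\|\partial_xP_NU\|_{L^4_tL^\infty_x}&\le CN\min(N,1/\eps)^{-1/4}\alpha_N^{3/4}\beta_N^{1/4}\\
&\le C\begin{cases}(N^{-1/2}+\eps N)^{1/4}&\text{if }N\le1/\eps,\\ (\eps N)^{-1/2}&\text{if }N>1/\eps.\end{cases}
\end{align*}
The sum over dyadic $N$ is bounded uniformly in $\eps$. Frequencies below $1$ are handled by Bernstein's inequality. Lastly, $\partial_xb=\eps\partial_x^2\eta+\eps^4\cR_1$, and $\|\eps^4\cR_1\|_{L^\infty}\le C\eps^4\|z\|_2\le C$.
\end{proof}

\section{Remarks on the limit KdV system}\label{sec:rem}

The difference between \eqref{KdV} and the equation of \cite{GR} can be traced to a sign. Corollary 3.2(1) of \cite{GR} states that $iB$ commutes with the shape operators of $\cL$. Up to sign these operators are the maps $\sigma(X,\cdot)$, and by \eqref{Ksigma} they anticommute with $K=iB$.

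The case where this matters does occur. Take $\cM=\mathbb R^4$ with a constant $B\ne0$ that anticommutes with $i$. Let $\cL$ be a holomorphic curve for the complex structure $iB/\sqrt\mu$, with $\II_0\ne0$. Then $\cL$ is Lagrangian for $i$, and (H2) holds when $\lambda>\mu$. The two coefficients differ by $(5cK-\mu)/\lambda$, which is invertible. So the two equations have different solutions whenever $\II_0(\partial_xA_0,A_0)\not\equiv0$.

This example also gives a formal check of \eqref{KdV}, independent of the proof. The matrix $j=i(c+K)/\sqrt\lambda=(c-K)i/\sqrt\lambda$ is a complex structure for which $\cL$ is Lagrangian. Stationary solutions of \eqref{SM} satisfy
\[
\sqrt\lambda\,j\,\partial_xu=\frac\eps2\partial_x^2u-\frac1\eps V'(u).
\]
This is the stationary equation for $B=0$, with $j$ in place of $i$. Its amplitude is $\tilde A=2\lambda jn=(c-K)A/\sqrt\lambda$. Take $F_1=0$ for simplicity. For $B=0$ the coefficient $\frac32$ is the same here and in \cite{GR}, and the stationary limit equation is
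\[
\tfrac14\partial_x^3\tilde A+\tfrac32\,j\II_0(\partial_x\tilde A,\tilde A)=0.
\]
Written in terms of $A$, this is exactly the stationary form of \eqref{KdV}.

\end{document}
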